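# A short proof of the complexity bounds for rational synthesis in concurrent games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that non-cooperative rational synthesis in concurrent games reduces to a turn-based zero-sum game and is decidable in polynomial space. One argument covers reachability, safety, Büchi, co-Büchi, parity and Muller objectives. It yields the PSpace bounds stated by Condurache, Oualhadj and Troquard, and lowers their ExpTime bound for Muller objectives to PSpace. Our zero-sum game keeps their winning condition but has simpler rounds. Some change is necessary, since we show that the reduction fails for the game they define. We also show that the problem is NP-hard with three agents, so their polynomial-time bound for a fixed number of agents is false unless P = NP.

## 1 Introduction

To synthesize a reactive program is to compute it from a description of what it should do. The classical model is a zero-sum game, in which the program must succeed against a hostile environment. When the environment consists of agents with goals of their own, it is natural to require success only against rational behaviour, usually taken to mean a Nash equilibrium.

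Fisman, Kupferman and Lustig [6] named this *rational synthesis*. In their version the system may select the equilibrium. Kupferman, Perelli and Vardi [8] introduced the *non-cooperative rational synthesis problem* (NCRSP), in which the system must succeed in every equilibrium. Condurache, Filiot, Gentilini and Raskin [3] studied its complexity for the classical objectives in turn-based games. Kupferman and Shenwald [9] later obtained tight bounds for LTL objectives.

Condurache, Oualhadj and Troquard [4] treated the classical objectives in concurrent games. Their main theorem says that the NCRSP has a solution exactly when the first player, Eve, wins a certain turn-based game. They deduce membership in PSpace for reachability, safety, Büchi and co-Büchi objectives, and in ExpTime for Muller objectives. The argument uses rounds of four moves, two translations of histories, and a lemma on deviation points. It then needs a separate conversion to a parity game for each class of objectives.

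In this paper we prove the equivalence for all Borel objectives, using a game whose rounds have two moves (Theorem 5). Both directions follow directly from the definition of an equilibrium, with no translation of histories. One further lemma gives a PSpace algorithm for all the classes at once (Theorem 10). It needs no counters, appearance records, first-cycle games or parity games. These upper bounds rely on just two outside results: Borel determinacy, and the equality of alternating polynomial time with PSpace.

Two statements of [4] need correcting, and we do not prove them as written. The equivalence is false for the four-move game (Appendix A), so Theorem 5 is a repaired version of it. The PTime bound for a fixed number of agents fails unless P = NP, and Theorem 11 replaces it. Every other upper bound for the NCRSP in [4] follows from Theorem 10.

Several ingredients are borrowed. The sets $W$ and $D$ and the winning condition come from [3, 4]. Sustaining a play by punishing the first deviator is standard [1, 13], and the suspect game of [1] already lets a deviator act after the other actions are fixed. Lemma 8 is a form of the recursion of McNaughton [11] and Zielonka [14], close to the fixpoint formulation in [7]. Playing it as a proposal followed by a challenge resembles the simulation games of [5].

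Section 3 defines the game, Section 4 proves the equivalence, and Section 5 gives the algorithm.

## 2 Preliminaries

### 2.1 Concurrent Game Structures

**Definition 1.** A *game structure* $\mathcal G$ consists of a finite set $\mathsf{St}$ of states, an initial state $s_0$, agents $0,1,\dots,n$, finite nonempty action sets $\mathsf{Act}_i(s)$, and a transition table $\mathsf{Tab}$. The table lists one successor for each state $s$ and each profile in $\prod_{i=0}^n\mathsf{Act}_i(s)$.

Algorithms receive the table explicitly. The model of [4] is the special case where the action sets do not depend on the state. Allowing this dependence gives turn-based games tables of polynomial size.

Agents $1,\dots,n$ form the *environment*. We write an action profile as $(a,m)$, where $a$ is the action of Agent 0 and $m=(m_1,\dots,m_n)$ is the *move* of the environment. Deleting $m_i$ from $m$ gives $m_{-i}$.

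A *play* is an infinite sequence of states and action profiles that starts at $s_0$ and follows $\mathsf{Tab}$. A *history* is a finite prefix of a play ending in a state. A *strategy* $\sigma_i$ assigns to each history an available action of Agent $i$. Thus, as in [4], strategies are deterministic and observe past actions. A play or history is *compatible* with $\sigma_i$ if Agent $i$ follows $\sigma_i$ along it. The *outcome* of a strategy profile $(\sigma_0,\dots,\sigma_n)$ is the unique play compatible with all its strategies.

### 2.2 Payoff and Solution Concepts

Agent $i$ has a Borel *objective* $\mathsf{Obj}_i\subseteq\mathsf{St}^\omega$. She *wins* a play if its sequence of states lies in $\mathsf{Obj}_i$, and *loses* it otherwise.

Write $\mathrm{occ}$ for the set of states that a play visits, and $\inf$ for the set it visits infinitely often. An *occurrence formula* is a Boolean combination of atoms "$s\in\mathrm{occ}$" and "$s\in\inf$". It defines a Borel objective. Each of the following objectives translates in polynomial time into an occurrence formula:

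- *reachability* and *safety*: $\mathrm{occ}\cap T\neq\emptyset$ and $\mathrm{occ}\subseteq T$, respectively, for a given $T\subseteq\mathsf{St}$;
- *Büchi* and *co-Büchi*: $\inf\cap\,T\neq\emptyset$ and $\inf\cap\,T=\emptyset$, respectively;
- *parity*: the least priority of a state in $\inf$ is even;
- *Muller*: $\inf$ satisfies a given Boolean formula over $\mathsf{St}$.

**Definition 2.** A strategy profile is a *0-fixed Nash equilibrium* (0-NE) if no agent $i\geq1$ who loses its outcome can win by changing only her own strategy.

We use Martin's theorem [10] in the following form. A two-player turn-based zero-sum game with perfect information, finitely many moves at each position and a Borel winning condition is *determined*: from each position, one of the players has a winning strategy.

### 2.3 Rational synthesis

**Problem 3 (NCRSP).** Decide whether Agent 0 has a strategy $\sigma_0$ such that she wins the outcome of every 0-NE in which she plays $\sigma_0$. Such a strategy is called a *solution*.

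**Example 4.** The states are $s_0$, $s_1$ and two sinks $g$ and $z$. Agent 0 has a single action. In every round, Agents 1 and 2 each show one side of a coin. Equal sides lead from $s_0$ to $s_1$, and from $s_1$ to $g$. Unequal sides lead from both states to $z$. Agents 0 and 1 want to reach $g$. Agent 2 wants to reach $s_0$, so she wins every play.

Whatever $\sigma_2$ is, Agent 1 wins by using $\sigma_2$ herself. Hence every 0-NE reaches $g$, and the only strategy of Agent 0 is a solution. Yet from $s_1$, no single strategy of Agent 1 wins against all strategies of Agent 2. A profitable deviation must therefore be allowed to depend on what the others play in the same round.

## 3 Solution for Problem 3

### 3.1 Construction of a two-player game

We define a turn-based zero-sum game $\mathcal H$. Eve plays for Agent 0 and gives advice to the other agents, while Adam plays for the environment.

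Each round starts in a position $(s,W,D)$, where $s$ is a state and $W,D$ are disjoint subsets of $\{1,\dots,n\}$. The initial position is $(s_0,\emptyset,\emptyset)$. A round has two moves.

1. Eve chooses $a\in\mathsf{Act}_0(s)$ and, for each $i\geq1$, a partial function
$$f_i:\prod_{j\neq 0,i}\mathsf{Act}_j(s)\rightharpoonup\mathsf{Act}_i(s).$$
2. Adam chooses a move $m$ of the environment at $s$.

Agent $i$ is *advised* in this round if $f_i(m_{-i})$ is defined. She *disobeys* if she is advised and $m_i\neq f_i(m_{-i})$.

### 3.2 Transition function

The round ends in the position $(\mathsf{Tab}(s,(a,m)),W',D')$, where
$$D'=D\cup\{i\mid i\text{ disobeys}\},\qquad W'=\bigl(W\cup\{i\mid i\text{ is advised}\}\bigr)\setminus D'.$$

Along a play both sets stabilize. The limit $D_\infty$ consists of the agents who disobey at least once. The limit $W_\infty$ consists of those who are advised at least once and never disobey.

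### 3.3 Winning condition

The states and the profiles $(a,m)$ of a play of $\mathcal H$ form a play of $\mathcal G$, which each agent wins or loses. Eve's objective is $(S_0\cup S_D)\cap S_W$, where

- $S_0$ is the set of plays won by Agent 0;
- $S_D$ is the set of plays lost by some agent in $D_\infty$;
- $S_W$ is the set of plays won by every agent in $W_\infty$.

### 3.4 Strategies

Once Eve's strategy is fixed, her moves are determined by Adam's earlier moves, and the history of $\mathcal G$ records all of these. A strategy of Eve therefore amounts to a strategy $\sigma_0$ of Agent 0, together with advice functions $f_1^h,\dots,f_n^h$ for each history $h$ compatible with $\sigma_0$. The plays that Adam can produce against it are exactly the plays of $\mathcal G$ compatible with $\sigma_0$.

## 4 Main Theorem

**Theorem 5.** *For all Borel objectives, the NCRSP has a solution if and only if Eve has a winning strategy in $\mathcal H$.*

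### 4.1 Correctness

**Proposition 6.** *If $(\sigma_0,(f_i^h))$ is a winning strategy of Eve, then $\sigma_0$ is a solution.*

*Proof.* Let $(\sigma_0,\dots,\sigma_n)$ be a profile whose outcome $\rho$ is lost by Agent 0. We show that it is not a 0-NE. Since Eve wins $\rho$, we have $\rho\in S_D$. So some agent $i\geq1$ is advised along $\rho$ and loses $\rho$. Let her switch to following the advice:
$$\tau_i(h)=\begin{cases}f_i^h\bigl((\sigma_j(h))_{j\neq0,i}\bigr)&\text{if this is defined,}\\ \sigma_i(h)&\text{otherwise.}\end{cases}$$

The new outcome $\rho'$ agrees with $\rho$ up to the start of the first round in which $i$ is advised along $\rho$. The other agents play the same actions in that round, so $i$ is advised along $\rho'$ too. She never disobeys along $\rho'$, so she belongs to its set $W_\infty$. Since $\rho'$ is compatible with $\sigma_0$, it lies in $S_W$. Hence $i$ wins $\rho'$, and the deviation is profitable. ∎

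### 4.2 Completeness

**Proposition 7.** *Every solution $\sigma_0$ extends to a winning strategy of Eve.*

*Proof.* For each $i\geq1$, consider the following turn-based game $\Gamma_i$ on the histories compatible with $\sigma_0$. At a history $h$, the coalition of the agents $j\neq0,i$ chooses $m_{-i}$. Agent $i$ then chooses $m_i$, and $h$ is extended by the profile $(\sigma_0(h),m)$. Agent $i$ wins if the whole resulting play satisfies $\mathsf{Obj}_i$.

Call a position $(h,m_{-i})$ *good for $i$* if she has a winning strategy from it. By Martin's theorem, the coalition has a winning strategy from every position that is not good. For each position, fix a winning strategy of its winner.

Eve gives no advice to $i$ until the first round whose position $(h,m_{-i})$ is good for $i$. In that round and all later ones, she advises the action prescribed by the strategy fixed for this first good position. The advice depends only on the current history and on $m_{-i}$, so it defines functions $f_i^h$. An agent who is advised and never disobeys follows a winning strategy. Thus every play compatible with $\sigma_0$ lies in $S_W$.

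Let $\rho$ be such a play, and suppose that $\rho\notin S_D$. We must show that $\rho\in S_0$. Call $i\geq1$ a *loser* if she loses $\rho$. A loser is in neither $W_\infty$ nor $D_\infty$, so she is never advised. Hence no position along $\rho$ is good for her.

Define strategies for the environment as follows. The agents follow $\rho$ as long as the history is a prefix of $\rho$. Suppose that the history first leaves $\rho$ after the prefix $h$, by a profile that differs from the profile $(a,m)$ of $\rho$ only in the action of a loser $i$. From then on, the agents $j\neq0,i$ play their components of the coalition's winning strategy from $(h,m_{-i})$. All other choices are arbitrary. The coalition moves first in each round of $\Gamma_i$, so its choices depend only on the history, and these are indeed strategies in $\mathcal G$.

Together with $\sigma_0$, they form a profile with outcome $\rho$. A loser who changes her strategy either still produces $\rho$ or faces a winning strategy of the coalition. In both cases she loses, so the profile is a 0-NE. Since $\sigma_0$ is a solution, $\rho\in S_0$. ∎

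Propositions 6 and 7 prove Theorem 5.

## 5 Computational Complexity

Assume now that the objectives are given by occurrence formulas. We turn $\mathcal H$ into a game of polynomial duration.

Add to each position the set $V$ of states visited so far, and call $\ell=(W,D,V)$ its *layer*. Positions are now pairs $(s,\ell)$, and the initial layer is $\ell_0=(\emptyset,\emptyset,\{s_0\})$. Every change of layer increases $|W|+2|D|+|V|$. So a play meets at most $2n+|\mathsf{St}|$ layers and never returns to a layer it has left.

The winner of a play depends only on its last layer $\ell=(W,D,V)$ and on the set $C$ of states it visits infinitely often. To find the winner, evaluate the formulas with $\mathrm{occ}=V$ and $\inf=C$, and apply Section 3.3 with $W_\infty=W$ and $D_\infty=D$. This takes polynomial time. Denote the result by $\mathrm{win}(\ell,C)$. We use this rule for plays from any starting position, so deleting finitely many initial rounds never changes the winner.

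A *labelling* is a partial function $\lambda$ from $\mathsf{St}$ to $\{\text{Eve},\text{Adam}\}$. Let $\mathcal H(s,\ell,\lambda)$ be the game $\mathcal H$ started at $(s,\ell)$, with one extra rule:

> If a round ends in a position $(t,\ell)$ with $t$ labelled, the play stops and $\lambda(t)$ wins.

These games are determined, and $\mathcal H(s_0,\ell_0,\emptyset)$ is $\mathcal H$ itself. The following lemma lets us label one more state.

**Lemma 8.** *Suppose that the set $C$ of states not labelled by $\lambda$ is nonempty, and let $p=\mathrm{win}(\ell,C)$. For $c\in C$ and $Y\subseteq\mathsf{St}$, let $\lambda_{c,Y}$ extend $\lambda$ by labelling $c$ with $p$ if $c\in Y$, and with the opponent of $p$ otherwise. The following are equivalent.*

1. *Player $p$ wins $\mathcal H(s,\ell,\lambda)$.*
2. *There is a set $Y\ni s$ such that $p$ wins $\mathcal H(y,\ell,\lambda_{c,Y})$ for all $y\in Y$ and $c\in C$.*

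*Proof.* Assume (1), and let $Y$ be the set of states $y$ such that $p$ wins $\mathcal H(y,\ell,\lambda)$. Given $y\in Y$ and $c\in C$, let $p$ play in $\mathcal H(y,\ell,\lambda_{c,Y})$ a winning strategy of $\mathcal H(y,\ell,\lambda)$. The two games differ only when a round ends in $(c,\ell)$. If this happens, the strategy would go on to win from $(c,\ell)$ under the labelling $\lambda$. Hence $c\in Y$, and $p$ wins the stopped play.

Assume (2). Let $c_0,c_1,\dots$ run cyclically through $C$. Player $p$ plays in phases, the first of which starts at $(s,\ell)$. Phase $k$ starts at some $(y,\ell)$ with $y\in Y$. During it, $p$ follows a winning strategy of $\mathcal H(y,\ell,\lambda_{c_k,Y})$ until a round ends in $(c_k,\ell)$. If this happens, then $c_k\in Y$ because the strategy is winning, and phase $k+1$ starts there.

If there is a last phase, the play from its start is won by $p$, and so is the whole play. If there are infinitely many phases, the play never stops and never leaves the layer $\ell$. Every round then ends in a state of $C$, and each state of $C$ recurs. The winner is $\mathrm{win}(\ell,C)=p$. ∎

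We now define a finite duration game $\mathcal H^f$ on the triples $(s,\ell,\lambda)$. It has two kinds of steps.

- **If $\lambda$ is not total,** take $C$ and $p$ as in Lemma 8. Player $p$ proposes a set $Y\ni s$, and the opponent picks $y\in Y$ and $c\in C$. The game continues from $(y,\ell,\lambda_{c,Y})$.
- **If $\lambda$ is total,** Eve and Adam play one round of $\mathcal H$ from $(s,\ell)$, reaching some $(t,\ell')$. If $\ell'=\ell$, the game ends and $\lambda(t)$ wins. Otherwise it continues from $(t,\ell',\emptyset)$.

**Lemma 9.** *A play of $\mathcal H^f$ has at most $(|\mathsf{St}|+1)(2n+|\mathsf{St}|)$ steps. The winner of $\mathcal H^f$ from $(s,\ell,\lambda)$ is the winner of $\mathcal H(s,\ell,\lambda)$.*

*Proof.* A step of the first kind labels a new state. A step of the second kind ends the game or changes the layer. This gives the bound.

For the second claim, use induction on the maximal number of remaining steps. If $\lambda$ is not total, apply Lemma 8 and determinacy. If $\lambda$ is total, the first round of $\mathcal H(s,\ell,\lambda)$ either stops the play with winner $\lambda(t)$, or leaves the layer $\ell$ for good. In the latter case, what remains is $\mathcal H(t,\ell',\emptyset)$. This is exactly a step of the second kind. ∎

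**Theorem 10.** *The NCRSP is in PSpace for concurrent games whose objectives are given by occurrence formulas. This includes reachability, safety, Büchi, co-Büchi, parity and Muller objectives, with the number of agents part of the input.*

*Proof.* By Theorem 5 and Lemma 9, a solution exists exactly when Eve wins $\mathcal H^f$ from $(s_0,\ell_0,\emptyset)$. An alternating Turing machine plays this game, making Eve's choices existentially and Adam's universally. There are polynomially many steps. Each takes polynomial time, since a function $f_i$ has no more entries than $\mathsf{Tab}$ does. Alternating polynomial time equals PSpace [2]. ∎

The NCRSP is PSpace-hard already for turn-based games with reachability, safety, Büchi or co-Büchi objectives [3]. Büchi objectives are special cases of parity and Muller objectives. So, in the model of Definition 1, the problem is PSpace-complete for all six classes.

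For a fixed number of agents we have the following result, proved in Appendix B.

**Theorem 11.** *Fix $n\geq2$. For reachability, safety, Büchi or co-Büchi objectives, the NCRSP is NP-complete. It is in PTime if the action sets also have bounded size.*

## 6 Conclusions

Two choices keep the proof short. First, Eve advises each agent as a function of the other agents' actions. Against a fixed profile such advice is a deviation, and where no advice can be honoured, determinacy supplies a punishment. Second, Lemma 8 consults the objectives only through $\mathrm{win}(\ell,C)$, so the classes need no separate treatment.

Theorem 10 uses the explicit transition table to bound the size of Eve's advice. We make no claim about succinctly represented tables.

## A The Four-Move Game

The game of [4, Section 3] has the same initial position and winning condition as $\mathcal H$. A round from $(s,W,D)$ goes as follows.

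1. Eve announces an action $a_i$ for $i=0$ and for each $i\in W$.
2. Adam announces a move $b$ of the environment.
3. For each environment agent $i\notin W\cup D$, Eve announces $c_i$, which is an action or the symbol $-$.
4. Adam chooses a move $d$ of the environment, and the profile $(a_0,d)$ is executed.

An agent $i\in W$ stays in $W$ if $d_i=a_i$, and passes to $D$ otherwise. An agent $i\notin W\cup D$ changes status exactly when $c_i\neq-$ and $d_{-i}=b_{-i}$. She then enters $W$ if $d_i=c_i$, and $D$ otherwise. Agents in $D$ stay there.

**Proposition 12.** *In Example 4 the NCRSP has a solution, but Adam wins the four-move game.*

*Proof.* The solution was given in Example 4. Adam plays as follows.

- If $1\notin W\cup D$, he announces $b$ with $b_1\neq b_2$. If $c_1=-$, he plays $d=b$. Otherwise he plays $d=(c_1,b_2)$, and Agent 1 enters $W$.
- If $1\in W$, he plays $b=d$ with $d_1=a_1$ and $d_2\neq a_1$. Agent 1 stays in $W$.

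Agent 1 never enters $D$ and Agent 2 never loses, so the play is not in $S_D$. The coins can agree only in the round in which Agent 1 enters $W$. Reaching $g$ takes two agreements, so the play is not in $S_0$ either. ∎

Adam's last move always confirms $b$ or accepts a single suggestion, so restricting him to these options does not restore the equivalence. The example also refutes the lemma on good deviation points in [4, Section 4], which requires a deviation whose continuation wins against all strategies of the other agents. A play going directly from $s_0$ to $z$ is lost by Agent 0 and admits no such deviation.

## B Fixed Number of Agents

*Proof of Theorem 11.* **Upper bounds.** We use three standard facts [12, 14]. Every ω-regular language is recognized by a deterministic parity automaton. The winner of a parity game has a positional winning strategy. Parity games with a bounded number of priorities can be solved in polynomial time.

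Let $T_i$ be the set defining the objective of Agent $i$. Colour each position $(s,W,D)$ of Section 3 by $(W,D,\{i\mid s\in T_i\})$. For fixed $n$ and a fixed class of objectives, Eve's objective is a fixed ω-regular language of colour sequences. The product of $\mathcal H$ with an automaton for this language is a parity game with boundedly many priorities, in which Eve has $O(|\mathsf{St}|)$ positions.

A positional strategy of Eve therefore has polynomial size. One can guess it and check in polynomial time that it allows no reachable cycle whose least priority is odd. This proves membership in NP. If the action sets are bounded, the whole product has size $O(|\mathsf{St}|)$ and can be solved in polynomial time.

**Lower bound.** It suffices to take $n=2$, since further agents can be given a single action. We reduce from satisfiability of CNF formulas in which each clause is *positive* (no literal is negated) or *negative* (every literal is negated). This problem is NP-hard: a clause with positive part $P$ and negative part $N$ can be replaced by $(P\vee v)\wedge(N\vee\neg v)$, with $v$ fresh.

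Below, $P$ ranges over positive clauses and $N$ over negative clauses. An *occurrence* is a pair $(P,x)$ or $(N,x)$, where $x$ is a variable of the clause.

The game has states $s_0$ and $t$, and sinks $z_J$ for $J=\emptyset,\{0\},\{0,1\},\{0,2\}$. Every play will end in some $z_J$, and the winners are then the agents in $J$. This can be expressed in each of the four classes. At $t$, Agent 0 alone chooses between $z_{\{0,1\}}$ and $z_{\{0,2\}}$.

At $s_0$, Agent 1 picks a *row*, which is $\bot$, a clause $N$, or an occurrence $(P,x)$. Agent 2 picks a *column*, which is $\bot$, a clause $P$, or an occurrence $(N,x)$. The chosen cell determines the successor.

- The *choice cells* $((P,x),P)$ and $(N,(N,x))$, one for each occurrence, lead to $t$.
- The *bad cells* $(\bot,P)$, $(N,\bot)$ and $((P,x),(N,x))$ lead to $z_\emptyset$.
- All other cells lead to $z_{\{0\}}$.

The table has polynomial size, even if all actions are available in all states.

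Since Agent 0 observes actions, a strategy $\sigma_0$ amounts to awarding each choice cell to Agent 1 or to Agent 2. Call $(P,x)$ *selected* if its cell is awarded to Agent 1, and $(N,x)$ *selected* if its cell is awarded to Agent 2.

Agent 0 loses exactly at the bad cells. A bad cell is played in some 0-NE with $\sigma_0$ exactly when Agent 1 wins no cell in its column and Agent 2 wins no cell in its row. For $(\bot,P)$ and $(N,\bot)$, this means that no occurrence in the clause is selected. For $((P,x),(N,x))$, it means that both occurrences are selected.

Thus $\sigma_0$ is a solution exactly when the selected occurrences meet every clause and include no two opposite literals. Such a selection exists if and only if the formula is satisfiable. ∎
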